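\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\mF}{\mathcal F}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mC}{\mathcal C}
\newcommand{\EF}{E_{\mF}G}
\newcommand{\ue}{\underline E}
\newcommand{\fcd}{\mathrm{cd}_{\mF}}
\newcommand{\ucd}{\underline{\mathrm{cd}}\,}
\newcommand{\ugd}{\underline{\mathrm{gd}}\,}
\newcommand{\vcd}{\mathrm{vcd}\,}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} #2\smallskip}

\begin{document}

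\title[Bestvina complex and spines]{Bestvina complex and equivariant spines\\ of minimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65, 57Q91; Secondary 20J06, 22E40}
\keywords{classifying space, spine, complex of groups, Bestvina complex, building, lattice, Bredon cohomological dimension}

\begin{abstract}
We prove that the standard development of a thin, strictly developable simple complex of groups equivariantly deformation retracts onto a Bestvina complex. If the development is a classifying space for proper actions, this retract has the least dimension of any cocompact such space, even when the Bredon cohomological dimension is two. The main construction needs no strict fundamental domain: every cocompact simplicial classifying space for proper actions of a group of Bredon cohomological dimension $d\geqslant 3$ equivariantly deformation retracts onto a subpolyhedron of dimension $d$. As an application, every lattice in the isometry group of a symmetric space of non-compact type has a cocompact spine whose dimension is its virtual cohomological dimension.
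\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a discrete group and let $\mF$ be a family of subgroups, closed under conjugation and passing to subgroups. A \emph{model for $\EF$} is a $G$--CW--complex with stabilisers in $\mF$ in which each member of $\mF$ has a contractible fixed point set. The dimension of a model is at least the Bredon cohomological dimension $\fcd G$. For the family of finite subgroups one writes $\ue G$ and $\ucd G$, and $\ugd G$ stands for the least dimension of a model. L\"uck and Meintrup showed that some model has dimension at most $\max\{3,\fcd G\}$ \cite{LM}. Their model is abstract, whereas a group often comes with a natural model of too large a dimension, such as a building or a symmetric space. One then looks for a \emph{spine}: an equivariant deformation retract of the given model whose dimension is optimal.

For Coxeter groups, Bestvina found a low-dimensional substitute for the Davis complex \cite{Best}. Petrosyan and Prytu{\l}a carried his construction over to a strictly developable simple complex of finite groups $G(\mQ)$ which is \emph{thin}, meaning that all inclusions between local groups are proper. Their main result \cite[Theorem~1.1]{PP1} says that the Bestvina complex $D(B,G(\mQ))$ is $G$--homotopy equivalent to the standard development $D(K,G(\mQ))$, and that when the latter is a model for $\ue G$, the former has dimension $\ucd G$ if $\ucd G\neq2$ and dimension $2$ or $3$ otherwise. Later they allowed infinite local groups \cite[Theorem~1.6]{PP2}. They obtained a deformation retraction when the cohomological dimension is at most one (\cite[Theorem~1.3]{PP1}, \cite[Corollary~1.9]{PP2}), and left its existence in general open.

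We show that the retraction always exists, and we identify the dimension in the exceptional case. As in \cite{PP2}, the complex $G(\mQ)$ is \emph{rigid} if no local group properly contains one of its own conjugates. Complexes of finite groups are rigid.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intromain}
Let $G(\mQ)$ be a thin, strictly developable simple complex of groups over a finite poset, let $G$ be its fundamental group and let $\mF$ be the family generated by the local groups. The Bestvina complex can be chosen so that
\begin{enumerate}
\item $D(B,G(\mQ))$ is a subpolyhedron and a $G$--deformation retract of $D(K,G(\mQ))$,
\item if $G(\mQ)$ is rigid and $D(K,G(\mQ))$ is a model for $\EF$, then
\[\dim D(B,G(\mQ))=\min\{\dim X\mid X\text{ is a cocompact model for }\EF\}.\]
\end{enumerate}
\end{theorem}

On the way we answer \cite[Question~4.4]{PP1} affirmatively (Proposition~\ref{prop:high}). Part (2) bears on \cite[Question~5.8]{PP1}, which asks whether the Bestvina complex can have dimension $3$ when $\ugd G=2$. It rules this out whenever there is a cocompact $2$--dimensional model. We do not decide whether such a group can have only non-cocompact $2$--dimensional models.

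Above dimension two our method applies to far more general actions. We say that a $G$--complex satisfies the \emph{ascending chain condition} if it has no infinite strictly increasing sequence of cell stabilisers. Proper cocompact actions satisfy it, and so do all proper actions of virtually torsion-free groups.

\begin{theorem}[Theorem~\ref{thm:spine}]\label{thm:introspine}
Let $X$ be a finite dimensional simplicial model for $\EF$ satisfying the ascending chain condition. Then $X$ $G$--deformation retracts onto a subpolyhedron of dimension at most $\max\{3,\fcd G\}$.
\end{theorem}

In other words, the L\"uck--Meintrup bound is attained inside every such model. By examples of Brady, Leary and Nucinkis \cite{BLN}, the number $3$ cannot be lowered.

Aramayona, Degrijse, Mart\'inez-P\'erez and Souto proved that $\ugd\Gamma=\vcd\Gamma$ for lattices in classical simple Lie groups \cite{ADMS}, and Lacoste extended this to the semisimple case \cite{Lac1}. Whether the symmetric space has a cocompact equivariant deformation retract of this dimension is a problem raised in \cite[\S1]{ADMS} and studied in \cite{Lac2}. Their equality and Theorem~\ref{thm:introspine} together solve it.

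\begin{theorem}[Theorem~\ref{thm:lattice}]\label{thm:introlattice}
Let $X$ be a symmetric space of non-compact type without Euclidean factors and let $\Gamma\leqslant\mathrm{Isom}(X)$ be a lattice. Then $X$ $\Gamma$--deformation retracts onto a cocompact $\Gamma$--complex of dimension $\vcd\Gamma$.
\end{theorem}

Spines were previously constructed for linear symmetric spaces by Ash \cite{Ash}, in rational rank one by Yasaki \cite{Yas}, and for torsion-free finite index subgroups of $\mathrm{Sp}(4,\Z)$ by MacPherson and McConnell \cite{MM}. Theorem~\ref{thm:introlattice} gives, for instance, a spine of dimension $g^2$ for $\mathrm{Sp}(2g,\Z)$, the case singled out in \cite{Lac1,Lac2}. The earlier spines have explicit descriptions, while ours depend on many choices and may have a great many cells.

The retraction of Theorem~\ref{thm:introspine} removes one dimension at a time. Vanishing of top cohomology gives a left inverse of the top boundary map. In Section~\ref{sec:top} we encode this inverse by a family of trees, and we subdivide the complex so that the trees can be drilled out of it. In Section~\ref{sec:cones} we apply this to cones, with a separate argument in dimension two. Theorem~\ref{thm:intromain} is proved in Section~\ref{sec:main}, and Section~\ref{sec:app} contains the applications.

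\section{Equivariant complexes and the basic construction}\label{sec:prelim}

This section fixes terminology. For Bredon cohomology we refer to \cite{Luck}, and for simple complexes of groups to \cite[II.12]{BH} and \cite{PP1}. Coefficients are integral unless others are indicated.

In a \emph{$G$--simplicial complex} $X$ the stabiliser $G_\sigma$ of a simplex $\sigma$ is required to fix $\sigma$ pointwise. Thus $G_\sigma\leqslant G_\tau$ whenever $\tau$ is a face of $\sigma$, and we may orient the simplices $G$--invariantly. Incidence numbers are written $[\sigma:\tau]$. A \emph{$G$--subpolyhedron} is an invariant subcomplex of an invariant simplicial subdivision. A \emph{cell subdivision} is a regular CW--structure whose cells are convex polytopes, each simplex being a union of finitely many cells. We allow a face of a polytope to consist of several cells. Coning off the cells from their barycentres, in order of dimension, turns a cell subdivision into a simplicial one.

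All deformation retractions are strong. By the equivariant Whitehead theorem \cite[\S2]{Luck}, an invariant subcomplex $Y\subseteq X$ is a $G$--deformation retract if $Y^H\hookrightarrow X^H$ is a homotopy equivalence for every $H\leqslant G$. Bredon cohomology enters our construction only through the following standard fact.

\begin{lemma}\label{lem:split}
Let $X$ be a simplicial model for $\EF$ of finite dimension $m>\fcd G$. There is a $\Z G$--homomorphism $\rho\colon C_{m-1}(X)\to C_m(X)$ such that
\begin{equation}\label{eq:split}
\rho\circ\partial=\mathrm{id}\quad\text{and}\quad\rho\big(C_{m-1}(X^H)\big)\subseteq C_m(X^H)\text{ for all }H\leqslant G.
\end{equation}
\end{lemma}

\begin{proof}
The Bredon modules $\underline C_i\colon G/H\mapsto C_i(X^H)$ form a free resolution of the constant module. The identity of $\underline C_m$ is an $m$--cocycle with coefficients in $\underline C_m$. Since $m>\fcd G$, it is the coboundary of a natural transformation $\underline C_{m-1}\to\underline C_m$. Let $\rho$ be the value of this transformation at $G/\{e\}$. Naturality gives the inclusion for $H\in\mF$, and $X^H$ is empty for other $H$.
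\end{proof}

Let $\mQ$ be a finite poset. A \emph{simple complex of groups} $G(\mQ)$ assigns a group $P_J$ to each $J\in\mQ$ and compatible monomorphisms $P_J\to P_U$ to the pairs $J<U$. It is \emph{thin} if none of these is onto; in \cite{PP1} this is part of the definition. Its \emph{fundamental group} $G$ is the colimit of the $P_J$. It is \emph{strictly developable} if each $P_J$ injects into $G$, in which case we regard $P_J$ as a subgroup of $G$.

Put $K=|\mQ|$, $K_J=|\mQ_{\geqslant J}|$ and $K_{>J}=|\mQ_{>J}|$. Then $K_J$ is the cone on $K_{>J}$ with apex $J$.

\begin{definition}[\cite{Best}, {\cite[Definition~3.2]{PP1}}]\label{def:best}
A \emph{Bestvina panel complex} $B=\bigcup_JB_J$ is built by downward induction on $\mQ$. If $J$ is maximal, $B_J$ is a new point. Otherwise one takes for $B_J$ a compact contractible polyhedron of least dimension containing $B_{>J}=\bigcup_{U>J}B_U$ as a subpolyhedron, and attaches it along $B_{>J}$.
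\end{definition}

Let $Z$ be $K$ or $B$. Each $x\in Z$ lies in $Z_J\smallsetminus Z_{>J}$ for exactly one element $J=J(x)$. The \emph{basic construction} $D(Z,G(\mQ))$ is the quotient of $G\times Z$ in which $(g,x)$ and $(g',x)$ are identified when $g^{-1}g'\in P_{J(x)}$. The group $G$ acts on it with orbit space $Z$, and the stabiliser of $[e,x]$ is $P_{J(x)}$. For $Z=K$ this is the \emph{standard development}, and for $Z=B$ it is the \emph{Bestvina complex}.

\section{Removing the top-dimensional cells}\label{sec:top}

In this section we prove Theorem~\ref{thm:introspine}. Given an $m$--complex $X$, we wish to delete all open $m$--cells and some open $(m-1)$--cells without changing homology. Over a field and without a group action, this amounts to picking an invertible minor of the boundary matrix; compare the spanning co-trees of \cite{CCK}. Over $\Z$ a split injective matrix need not have such a minor.

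\begin{example}
Attach an $m$--cell to $S^{m-1}\vee S^{m-1}$ with degrees $2$ and $3$, and let $v_1,v_2$ be small open discs in the two spheres, covered two and three times respectively. Deleting the $m$--cell and one disc leaves relative homology $\Z/2$ or $\Z/3$. Suppose instead that we delete both discs, and cut the $m$--cell into two pieces whose boundaries, modulo the part that is kept, are $v_1+v_2$ and $v_1+2v_2$. The relative boundary matrix now has determinant one.
\end{example}

The next lemma provides such pieces. The \emph{dual graph} of a cell subdivision of an $m$--simplex has a vertex for each $m$--cell and an edge for each interior $(m-1)$--cell. It is connected.

\begin{lemma}\label{lem:rooms}
Let $\sigma$ be a simplex of dimension $m\geqslant3$, let $\Sigma$ be a simplicial subdivision of $\partial\sigma$, and let $F_0,\dots,F_k$ be disjoint, possibly empty, sets of $(m-1)$--simplices of $\Sigma$. Then $\Sigma$ extends to a cell subdivision of $\sigma$ whose dual graph has a spanning forest with exactly $k+1$ components $R_0,\dots,R_k$, such that the $m$--cell adjacent to any member of $F_i$ belongs to $R_i$.
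\end{lemma}

\begin{proof}
Use a prime to denote images under the homothety of ratio $1/2$ centred at the barycentre of $\sigma$. For $v\in\bigcup F_i$ let $x_v$ be the barycentre of $v'$. We choose interior points $p_0,\dots,p_k$ of $\sigma'$ in turn, so that the compact connected sets
\[S_i=\{p_i\}\cup\bigcup_{v\in F_i}[p_i,x_v]\]
are disjoint. For this it suffices that $p_i$ avoid the earlier sets, and the affine span of each $x_v$, $v\in F_i$, with each earlier segment or point $p_j$. These are finitely many subspaces of dimension at most $2<m$.

Triangulate $\sigma'$ by refining the cone on $\Sigma'$ until no simplex meets two of the $S_i$. Fill the rest of $\sigma$ with the simplices $\beta\in\Sigma$ and the prisms $\mathrm{conv}(\beta\cup\beta')$. The $m$--simplices of $\sigma'$ containing a given point span a connected subgraph of the dual graph. As $S_i$ is connected, so do the $m$--simplices that meet $S_i$. For $v\in F_i$ the prism on $v$ is adjacent to one of these, across an $(m-1)$--simplex containing $x_v$; add it to the subgraph. We obtain $k+1$ disjoint, non-empty connected subgraphs. Take a spanning tree in each, and enlarge these trees one vertex at a time until they cover all vertices.
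\end{proof}

\begin{proposition}\label{prop:drill}
Let $X$ be a $G$--simplicial complex of finite dimension $m\geqslant3$ which satisfies the ascending chain condition and admits a $\Z G$--homomorphism $\rho$ as in \eqref{eq:split}. Then some invariant cell subdivision of $X$ has an invariant subcomplex $Y$ such that
\begin{enumerate}
\item $Y$ contains the $(m-2)$--skeleton of the subdivision and $\dim Y\leqslant m-1$,
\item $H_*(X^H,Y^H)=0$ for every $H\leqslant G$.
\end{enumerate}
\end{proposition}

\begin{proof}
The letters $\alpha,\sigma$ denote $m$--simplices of $X$, and $\tau$ denotes an $(m-1)$--simplex. Write $\rho(\tau)=\sum_\alpha\rho(\tau,\alpha)\alpha$. By \eqref{eq:split}, $\rho(\tau,\alpha)\neq0$ implies $G_\tau\leqslant G_\alpha$. If in addition $\tau\subset\sigma$ and $G_\sigma=G_\alpha$, then $G_\tau=G_\alpha$. Hence $\rho\circ\partial=\mathrm{id}$ gives
\begin{equation}\label{eq:delta}
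\sum_{\tau\subset\sigma,\ G_\tau=G_\alpha}[\sigma:\tau]\,\rho(\tau,\alpha)=\delta_{\sigma\alpha}\qquad\text{whenever }G_\sigma=G_\alpha.
\end{equation}

\step{1}{A tree for each $m$--simplex.}

Fix $\alpha$. We define a graph $\Lambda_\alpha$ whose vertices are the triples
\[v=(\alpha,\tau,i)\quad\text{with}\quad G_\tau=G_\alpha\ \text{ and }\ 1\leqslant i\leqslant|\rho(\tau,\alpha)|.\]
For such $v$ put $\tau_v=\tau$, and let $\varepsilon_v$ be the sign of $\rho(\tau,\alpha)$. Given $\sigma$ with $G_\sigma=G_\alpha$, consider the finitely many vertices $v$ with $\tau_v\subset\sigma$. By \eqref{eq:delta}, the signs $\varepsilon_v[\sigma:\tau_v]$ add up to $\delta_{\sigma\alpha}$. We can therefore group these vertices into pairs $\{v,w\}$ with
\begin{equation}\label{eq:pair}
\varepsilon_v[\sigma:\tau_v]=-\varepsilon_w[\sigma:\tau_w],
\end{equation}
except that for $\sigma=\alpha$ one vertex, with $\varepsilon_v[\alpha:\tau_v]=1$, is left over. We call it the \emph{root}. For every such $\sigma$, join the members of each pair by an edge labelled $\sigma$. Let $T_\alpha$ be a spanning tree of the component of $\Lambda_\alpha$ containing the root. It may be infinite.

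The group $G_\alpha$ fixes all the vertices and labels involved. So we may make these choices for one $\alpha$ in each orbit and translate them by $G$. Let $V$ and $E$ be the sets of vertices and edges of the $G$--forest $\bigsqcup_\alpha T_\alpha$. Every vertex and edge of $T_\alpha$ has stabiliser $G_\alpha$.

\step{2}{The subdivision and the subcomplex.}

For a given $\tau$ there are only finitely many $v\in V$ with $\tau_v=\tau$, because $\rho(\tau)$ is a finite chain, and $G_\tau$ fixes each of them. Subdivide $\tau$, leaving $\partial\tau$ unchanged, and assign distinct $(m-1)$--simplices of the subdivision to these $v$. Do this equivariantly. We call the assigned simplices \emph{holes}, orient them like $\tau$, and identify the set of holes with $V$.

Now fix $\sigma$. The edges of $E$ labelled $\sigma$ determine disjoint pairs $F_1,\dots,F_k$ of holes in $\partial\sigma$. Let $F_0$ consist of all other holes in $\partial\sigma$, and apply Lemma~\ref{lem:rooms}. Again we do this for one $\sigma$ in each orbit and translate, which is legitimate as $G_\sigma$ fixes $\sigma$ pointwise. The components of the resulting dual forests will be called \emph{rooms}, and the $(m-1)$--cells corresponding to their edges \emph{doors}. There is a room $R_e$ for each $e\in E$, and a room $R_\sigma$, belonging to $F_0$, for each $\sigma$.

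Let $Y$ be obtained from $X$ by deleting the interiors of all $m$--cells, doors and holes. It is an invariant subcomplex satisfying (1).

\step{3}{The relative homology.}

Fix $H\leqslant G$. Each open cell has the same stabiliser as the open simplex containing it. Thus the holes in $X^H$ form the set $V^H$, and the rooms in $X^H$ are the $R_e$ with $e\in E^H$ and the $R_\sigma$ with $\sigma\subset X^H$. Moreover, $V^H$ and $E^H$ are the vertices and edges of the trees $T_\alpha$ with $\alpha\subset X^H$.

The complex $C_*(X^H,Y^H)$ has the $m$--cells of $X^H$ as a basis in degree $m$, has the doors and holes of $X^H$ as a basis in degree $m-1$, and vanishes in other degrees. Orient each $m$--cell like the simplex containing it. A door then occurs with opposite signs in the boundaries of exactly two $m$--cells. Since rooms are finite trees, the boundary map followed by projection to the span of the doors is onto, and its kernel has the rooms as a basis, a room being viewed as the sum of its cells. So $H_*(X^H,Y^H)$ is the homology of the two-term complex
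\[\partial\colon\bigoplus_{e\in E^H}\Z R_e\ \oplus\bigoplus_{\sigma\subset X^H}\Z R_\sigma\longrightarrow\Z[V^H].\]
If $e$ joins $v$ to $w$ and has label $\sigma$, then \eqref{eq:pair} gives
\begin{equation}\label{eq:Re}
\partial R_e=[\sigma:\tau_v]v+[\sigma:\tau_w]w=\pm(\varepsilon_vv-\varepsilon_ww).
\end{equation}
For the remaining rooms we have
\begin{equation}\label{eq:Rs}
\partial R_\sigma=\sum_{v\in V,\ \tau_v\subset\sigma}[\sigma:\tau_v]v\ -\sum_{e\text{ labelled }\sigma}\partial R_e.
\end{equation}

Define a surjection $\pi\colon\Z[V^H]\to C_m(X^H)$ by $\pi(v)=\varepsilon_v\alpha$ for $v\in T_\alpha$. The augmented chain complex of a tree is exact, so by \eqref{eq:Re} the elements $\partial R_e$ form a basis of $\ker\pi$. It remains to prove that the endomorphism $\varphi$ of $C_m(X^H)$ given by $\varphi(\sigma)=\pi(\partial R_\sigma)$ is bijective.

By \eqref{eq:Rs}, the coefficient of $\alpha$ in $\varphi(\sigma)$ is
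\[\sum_{v\in T_\alpha,\ \tau_v\subset\sigma}\varepsilon_v[\sigma:\tau_v].\]
This sum is empty unless $G_\sigma\leqslant G_\alpha$. Suppose that $G_\sigma=G_\alpha$. As $T_\alpha$ contains all vertices of a component of $\Lambda_\alpha$, it contains both members or neither member of each pair formed at $\sigma$. The pairs cancel by \eqref{eq:pair}, and the root contributes $1$ when $\sigma=\alpha$. The sum is therefore $\delta_{\sigma\alpha}$.

Consequently $\varphi=\mathrm{id}+N$, where $N(\sigma)$ is a finite combination of simplices whose stabilisers properly contain $G_\sigma$. By K\"onig's lemma and the ascending chain condition, each $\sigma$ is annihilated by a power of $N$. Hence $\sum_{j\geqslant0}(-N)^j$ is well defined and inverse to $\varphi$.
\end{proof}

\begin{theorem}\label{thm:spine}
Let $X$ be a finite dimensional simplicial model for $\EF$ satisfying the ascending chain condition. Then
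\begin{enumerate}
\item $X$ $G$--deformation retracts onto a $G$--subpolyhedron of dimension at most $\max\{3,\fcd G\}$, which is cocompact if $X$ is,
\item if $\fcd G\leqslant2$, then $X$ contains a $G$--subpolyhedron of dimension at most $2$ in which each $H\in\mF$ has an acyclic fixed point set.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Suppose that $m=\dim X>\max\{3,\fcd G\}$, and take $Y$ from Lemma~\ref{lem:split} and Proposition~\ref{prop:drill}. For $H\in\mF$ the complex $Y^H$ is acyclic. Since $m\geqslant4$, it contains the $2$--skeleton of the subdivided $X^H$, so it is simply connected and hence contractible. For $H\notin\mF$ both fixed point sets are empty. Thus $Y$ is a $G$--deformation retract of $X$. Once triangulated, $Y$ is a simplicial model for $\EF$ whose stabilisers all occur in $X$, and we conclude by induction on $m$. Every simplex is cut into finitely many cells, so cocompactness is preserved.

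(2). By (1) we may assume that $\dim X\leqslant3$. If $\dim X=3$, apply Lemma~\ref{lem:split} and Proposition~\ref{prop:drill} once more.
\end{proof}

\section{Contractible subpolyhedra of cones}\label{sec:cones}

Here we show that the contractible polyhedra of Definition~\ref{def:best} can always be found inside cones. We write $C(L)$ for the cone on $L$, and identify $L$ with its base.

\begin{definition}
Let $\mC_n$ be the class of subcomplexes of finite contractible CW--complexes of dimension at most $n$.
\end{definition}

\begin{lemma}\label{lem:class}
Let $P\in\mC_n$ with $n\geqslant1$. Then $H^n(P)=0$ and $H_n(P;\Z/2)=0$. For every $n\geqslant0$, a finite complex $P'$ of dimension at most $n$ which is homotopy equivalent to some $P\in\mC_n$ belongs to $\mC_n$.
\end{lemma}

\begin{proof}
Let $Z\supseteq P$ be finite and contractible with $\dim Z\leqslant n$. The first claim follows from the exact sequences of the pair $(Z,P)$. For the second, choose a cellular homotopy equivalence $f\colon P\to P'$. Then $Z\cup_fP'$ contains $P'$ and is homotopy equivalent to $Z$.
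\end{proof}

In particular, membership of $\mC_n$ does not depend on the cell structure. In the language of \cite[Definition~4.3]{PP1}, the next result says that all compact polyhedra of dimension at least three are subconical.

\begin{proposition}\label{prop:high}
Let $L$ be a compact polyhedron of dimension $n\geqslant3$ with $H^n(L)=0$. Then $C(L)$ has a contractible $n$--dimensional subpolyhedron containing $L$.
\end{proposition}

\begin{proof}
Triangulate $L$. The coboundary map $C^{n-1}(L)\to C^n(L)$ is onto, so it splits, and dually $\partial\colon C_n(L)\to C_{n-1}(L)$ has a left inverse. Let $Y\subset L$ be given by Proposition~\ref{prop:drill} for the trivial group. The subpolyhedron $L\cup C(Y)$ has dimension $n$ and is homotopy equivalent to $L/Y$. This quotient is acyclic and has no $1$--cells, so it is contractible.
\end{proof}

In dimension two we must control the fundamental group. Coning off a loop which crosses itself may kill too much, so we first make the loops embedded. For this we combine two classical ideas: piping away double points \cite{RS}, and avoiding a crossing by using the third page of a book, as in Atneosen's embedding of graphs in a three-page book \cite{Atn}.

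\begin{proposition}\label{prop:two}
Let $L\in\mC_2$ be a non-empty compact polyhedron. Then $C(L)$ has a contractible subpolyhedron of dimension at most $2$ containing $L$.
\end{proposition}

\begin{proof}
Triangulate $L$ and let $T$ be a maximal forest in its $1$--skeleton. If an edge outside $T$ lies in exactly one triangle, collapse that triangle through the edge to get $L_0\subset L$. If $L_0'\subseteq C(L_0)$ is a solution for $L_0$, then $L\cup L_0'$ deformation retracts onto $L_0'$ and is a solution for $L$. So we assume that there are no such edges. We identify $C(L)$, by a PL homeomorphism fixing $L=L\times\{0\}$, with $(L\times[0,1])\cup C(L\times\{1\})$.

A component of $L\smallsetminus T$ either is a single open edge or contains an open triangle. In Steps 1--3 we treat one component $U$ of the second kind.

\step{1}{The structure of $U$.}

Some edge of $U$ lies in at least three triangles; we call it a \emph{branch edge}. Otherwise each edge of $U$ would lie in exactly two, and the sum of the triangles of $U$ would be a non-zero element of $H_2(L,T;\Z/2)\cong H_2(L;\Z/2)$, contrary to Lemma~\ref{lem:class}.

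Using a regular neighbourhood of $T$, write $U$ as a compact polyhedron with a collar $\Lambda\times[0,1)$ attached along a finite graph $\Lambda$. Compactify $U$ to a polyhedron $\widehat U$ by adding cone points $z_1,\dots,z_s$, one for each component of $\Lambda$. Choose a base point $b$ in an open triangle of $U$. By van Kampen's theorem, $\pi_1(U,b)\to\pi_1(\widehat U,b)$ is onto.

Identifying all the $z_i$ gives the one-point compactification $U^+$, which is homotopy equivalent to the wedge of $\widehat U$ with $s-1$ circles. On the other hand, $U^+$ is a subcomplex of the quotient of a component of $L$ by its maximal tree. Lemma~\ref{lem:class} gives $U^+\in\mC_2$, and then $\widehat U\in\mC_2$. Take a finite contractible $2$--complex containing $\widehat U$. The union of its $1$--skeleton with $\widehat U$ is homotopy equivalent to $\widehat U\vee\bigvee_kS^1$ for some $k\geqslant0$. Hence this wedge can be made contractible by attaching finitely many $2$--cells.

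\step{2}{The extra circles.}

Choose $k$ disjoint closed rectangles in an open triangle of $U$, away from $b$, each with affine coordinates $(x,y)\in[0,1]\times[-1,1]$. Define $f=(1-|y|)/2$ on the rectangles and $f=0$ elsewhere. The graph of $f$ over a rectangle is a disc in $L\times[0,1]$ meeting $L$ in the two sides $y=\pm1$. We call it a \emph{bridge}. The union $\widehat U_1$ of $\widehat U$ with the bridges is homotopy equivalent to $\widehat U\vee\bigvee_kS^1$. So there are $w_1,\dots,w_r\in\pi_1(\widehat U_1,b)$ such that attaching $2$--cells along them makes $\widehat U_1$ contractible.

Let $U^\circ$ be obtained from $U$ by removing the closed sides $x=0$ and $x=1$ of each rectangle. It is connected, and
\[\lambda\colon U^\circ\to\widehat U_1,\qquad\lambda(p)=(p,f(p))\]
is continuous and injective. The group $\pi_1(\widehat U_1,b)$ is generated by loops in $U$ avoiding the rectangles, together with one loop over each bridge. Thus $\lambda$ is surjective on fundamental groups.

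\step{3}{Making the loops embedded.}

Choose loops $\ell_1,\dots,\ell_r$ in $U^\circ$ based at $b$ such that $\lambda\circ\ell_j$ represents $w_j$. Choose also paths $a_1,\dots,a_s$ from $b$ to $T$ which lie in $U^\circ$ except for their last points, and such that $a_i$ tends to $z_i$ in $\widehat U$. We take these $r+s$ paths to be PL and in general position in $U$. This means that they meet $b$ only at their endpoints, that they meet the edges of $U$ at finitely many distinct points, passing each time into a different triangle, and that their multiple points in $U\smallsetminus\{b\}$ are finitely many transverse double points in open triangles. By inserting null-homotopic detours we also arrange that each path crosses a branch edge.

Suppose that there is a double point, and let $\gamma$ be one of the paths through it. Some subarc $\gamma_0$ of $\gamma$ joins a double point $p$ to a point $q$ of a branch edge and has no double point in its interior. Let $\beta$ be a short arc of the other strand through $p$. Take a thin strip with core $\gamma_0$ which begins at $\beta$, runs through the same triangles as $\gamma_0$, and ends in a short segment of the branch edge around $q$. To this segment attach a small half-disc lying in a triangle different from the two used by $\gamma$ at $q$. The result is a disc $D\subset U^\circ$ which meets the paths only in $\beta\cup\gamma_0$, and $\gamma_0$ meets $\partial D$ only at $p$. Replace $\beta$ by the complementary arc of $\partial D$. This removes the double point $p$ and creates no other. Homotopy classes in $U^\circ$ and general position are preserved, and each path still crosses a branch edge.

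After finitely many such moves no double points remain. The images of the paths under $\lambda$, together with the $z_i$, then form an embedded graph $\Theta_U\subset\widehat U_1$, which is a wedge of $r$ circles and $s$ arcs. The quotient $\widehat U_1/\Theta_U$ is homotopy equivalent to $\widehat U_1$ with $2$--cells attached along $w_1,\dots,w_r$, so it is contractible.

\step{4}{The subpolyhedron.}

Carry out Steps 1--3 for every $U$, and let $f$ be zero on the rest of $L$. Let $L_1$ be the union of $L$ and all bridges. Let $\Delta\subseteq L$ be the graph consisting of $T$, the edges lying in no triangle, and all paths from Step 3. It misses the sides removed in Step 2, so $f|_\Delta$ is a continuous PL function. Put
\[A=\{(p,t)\mid p\in\Delta,\ f(p)\leqslant t\leqslant1\}\cup C(\Delta\times\{1\}).\]
This is a contractible subpolyhedron of dimension at most $2$, and $A\cap L_1$ is the graph of $f|_\Delta$. Therefore
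\[L_1\cup A\ \simeq\ L_1/(A\cap L_1)\ =\ \bigvee_U\widehat U_1/\Theta_U\]
is contractible, and $L_1\cup A$ is the required subpolyhedron.
\end{proof}

\begin{theorem}\label{thm:cone}
Let $n\geqslant0$ and let $L\in\mC_n$ be a non-empty compact polyhedron. Then $C(L)$ has a contractible subpolyhedron of dimension at most $n$ containing $L$.
\end{theorem}

\begin{proof}
If $\dim L<n$, take $C(L)$. Suppose that $\dim L=n$. For $n=0$ the polyhedron $L$ is a point. For $n=1$ it is a forest, and we join one vertex of each component to the apex. The other cases are Proposition~\ref{prop:two} and, in view of Lemma~\ref{lem:class}, Proposition~\ref{prop:high}.
\end{proof}

\section{Bestvina complex as a deformation retract}\label{sec:main}

We can now prove the main theorem. The passage from subpolyhedra of cones to an equivariant retraction is due to Petrosyan and Prytu{\l}a \cite[\S4]{PP1}; we give a short argument to cover the present generality. The proof of minimality adapts the comparison of singular sets used in \cite{BLN}.

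\begin{theorem}\label{thm:main}
Let $G(\mQ)$ be a thin, strictly developable simple complex of groups over a finite poset, let $G$ be its fundamental group and let $\mF$ be the family generated by the local groups. There is a Bestvina panel complex $B\subseteq K$, depending only on $\mQ$, such that
\begin{enumerate}
\item $D(B,G(\mQ))$ is a subpolyhedron and a $G$--deformation retract of $D(K,G(\mQ))$,
\item if $G(\mQ)$ is rigid and $D(K,G(\mQ))$ is a model for $\EF$, then
\[\dim D(B,G(\mQ))=\min\{\dim X\mid X\text{ is a cocompact model for }\EF\}.\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1). For maximal $J$ let $B_J=K_J$. Suppose that $J$ is not maximal and that $B_U\subseteq K_U$ has been defined for all $U>J$. Let $n$ be the least dimension of a compact contractible polyhedron containing $B_{>J}$. Then $B_{>J}\in\mC_n$, so by Theorem~\ref{thm:cone} we can choose $B_J$ inside the cone on $B_{>J}$ with apex $J$. This gives $B_J\subseteq K_J$ and $B_J\cap K_{>J}=B_{>J}$. It follows that for $x\in B$ the element $J(x)$ is the same whether computed in $B$ or in $K$. Hence $B\cap K_J=B_J$, and $D(B,G(\mQ))$ is a $G$--subpolyhedron of $D(K,G(\mQ))$.

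Next we construct a homotopy $h_t\colon K\to K$ with
\begin{equation}\label{eq:panel}
h_0=\mathrm{id},\qquad h_t|_B=\mathrm{id},\qquad h_t(K_J)\subseteq K_J,\qquad h_1(K_J)\subseteq B_J
\end{equation}
for all $J$ and $t$. Assume by downward induction that it is defined on $K_{>J}$, and extend it by the identity over $B_J$. As $B_J$ is contractible, $h_1$ extends from $K_{>J}\cup B_J$ to a map $K_J\to B_J$. As $K_J$ is contractible, the map now given on $(K_J\times\{0,1\})\cup((K_{>J}\cup B_J)\times[0,1])$ extends to a map $K_J\times[0,1]\to K_J$. This completes the induction.

By \eqref{eq:panel} we have $J(h_t(x))\geqslant J(x)$. So $[g,x]\mapsto[g,h_t(x)]$ is well defined, and it is the required $G$--deformation retraction.

(2). By (1), $D=D(B,G(\mQ))$ is a cocompact model of dimension $\dim B$. The polyhedron $B=D/G$ is a retract of $D$, so it is contractible. Let $X$ be any cocompact model and put $n=\dim X$. Since $X$ and $D$ are $G$--homotopy equivalent, $X/G$ is a finite contractible $n$--complex. We must show that $\dim B_J\leqslant n$ for every $J$.

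Write $U\succ J$ if $P_U$ properly contains a conjugate of $P_J$. By rigidity this is a strict partial order on $\mQ$, and by thinness $U>J$ implies $U\succ J$. Suppose that some $B_J$ has dimension greater than $n$, and choose such a $J$ maximal with respect to $\succ$. Then $B_J$ is not a point, so $B_{>J}\neq\emptyset$.

For a $G$--space $Z$ let $Z^\succ$ be the set of points whose stabiliser properly contains a conjugate of $P_J$. Equivariant maps do not decrease stabilisers, so $G$--maps and $G$--homotopies preserve these subsets. Thus $X^\succ/G$, which is a subcomplex of $X/G$ and so lies in $\mC_n$, is homotopy equivalent to
\[D^\succ/G=\bigcup_{U\succ J}B_U.\]
By the choice of $J$ this union has dimension at most $n$, and hence it lies in $\mC_n$ by Lemma~\ref{lem:class}. So does its subcomplex $B_{>J}$. Theorem~\ref{thm:cone} and the minimality in Definition~\ref{def:best} now give $\dim B_J\leqslant n$, a contradiction.
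\end{proof}

\begin{remark}
By \cite[Theorem~1.6]{PP2}, the number in (2) equals $\fcd G$ if $\fcd G\neq2$, and is $2$ or $3$ otherwise. The poset decides between these two values. Indeed, \eqref{eq:panel} gives $B_{>J}\simeq K_{>J}$. By Lemma~\ref{lem:class}, Theorem~\ref{thm:cone} and downward induction, $\dim B\leqslant2$ if and only if each $K_{>J}$ is homotopy equivalent to a member of $\mC_2$.
\end{remark}

\section{Applications and examples}\label{sec:app}

We end by applying Theorems~\ref{thm:main} and \ref{thm:spine} to some familiar models.

\subsection{Buildings}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\mQ$ be the poset of subsets of $S$ that generate finite subgroups. The \emph{Davis realisation} of a building of type $(W,S)$ with set of chambers $\Phi$ is the quotient of $\Phi\times K$ in which $(c,x)$ and $(c',x)$ are identified when $c$ and $c'$ lie in the same $J(x)$--residue \cite{Dav}. For $\Phi=W$ it is the Davis complex. The case $\vcd W\leqslant1$ of the following result is \cite[Corollary~1.10]{PP2} for chamber transitive groups.

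\begin{corollary}
The Davis realisation of a building of type $(W,S)$ deformation retracts, equivariantly for all type-preserving automorphisms, onto a subpolyhedron whose dimension is the least dimension of a cocompact model for $\ue W$. This dimension is $\vcd W$ whenever $\vcd W\neq2$.
\end{corollary}

\begin{proof}
With $h_t$ as in \eqref{eq:panel}, the formula $[c,x]\mapsto[c,h_t(x)]$ defines an equivariant deformation retraction onto the image of $\Phi\times B$. The value of $\dim B$ is given by Theorem~\ref{thm:main}(2) and \cite[Theorem~1.2]{PP1}, both applied to the action of $W$ on its Davis complex.
\end{proof}

\subsection{Lattices in semisimple Lie groups}
To pass from manifolds to simplicial complexes we use a standard truncation.

\begin{lemma}\label{lem:corners}
Let a virtually torsion-free group $\Gamma$ act smoothly, properly and cocompactly on a manifold with corners. Then the manifold and its interior both $\Gamma$--deformation retract onto a subspace which is a cocompact $\Gamma$--simplicial complex.
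\end{lemma}

\begin{proof}
An invariant partition of unity gives an invariant vector field $\xi$ pointing strictly inwards along the boundary. It also gives an invariant smooth function $u$ which is positive in the interior and which, in each corner chart $[0,\infty)^k\times\mathbb R^l$, equals $x_1\cdots x_k$ times a positive smooth function. Then $\xi(\log u)$ tends to $+\infty$ at the boundary. By cocompactness there is $\epsilon>0$ with $\xi(\log u)\geqslant1$ on $\{0<u\leqslant\epsilon\}$. The flow of $\xi$ deformation retracts both spaces onto the smooth manifold with boundary $M=\{u\geqslant\epsilon\}$.

Let $\Gamma_0$ be a torsion-free normal subgroup of finite index. A smooth action of a finite group on a manifold with boundary can be equivariantly triangulated \cite{Ill}. Apply this to the action of $\Gamma/\Gamma_0$ on $M/\Gamma_0$, lift the triangulation to $M$, and subdivide barycentrically.
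\end{proof}

Let $X$ be a symmetric space of non-compact type without Euclidean factors and let $\Gamma\leqslant\mathrm{Isom}(X)$ be a lattice. Then $\Gamma$ is virtually torsion-free and $X$ is a model for $\ue\Gamma$. We use two known results.
\begin{enumerate}
\item[(a)] The space $X$ is the interior of a manifold with corners on which $\Gamma$ acts smoothly, properly and cocompactly. Moreover $\vcd\Gamma=\dim X-q$, where $q\leqslant\mathrm{rank}\,X$ is the rational rank of $\Gamma$.
\item[(b)] $\ugd\Gamma=\vcd\Gamma$ \cite[Theorem~1.1]{Lac1}.
\end{enumerate}
For arithmetic lattices, (a) is due to Borel and Serre \cite{BS}. For a non-uniform lattice in real rank one, $q=1$ and one adds a horosphere at each cusp; see \cite[\S2]{ADMS}. By Margulis' arithmeticity theorem these cases cover all non-uniform irreducible lattices. In general one takes the product of the bordifications of the irreducible factors of a finite index subgroup. It depends only on the commensurability class of that subgroup, so all of $\Gamma$ acts on it.

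\begin{theorem}\label{thm:lattice}
For $X$ and $\Gamma$ as above, $X$ $\Gamma$--deformation retracts onto a cocompact $\Gamma$--complex of dimension $\vcd\Gamma$.
\end{theorem}

\begin{proof}
By (a) and Lemma~\ref{lem:corners}, $X$ $\Gamma$--deformation retracts onto a cocompact simplicial model for $\ue\Gamma$. By (b) we have $\ucd\Gamma\leqslant\vcd\Gamma$, and no model has dimension less than $\vcd\Gamma$. If $\vcd\Gamma\geqslant3$, the claim follows from Theorem~\ref{thm:spine}.

If $\vcd\Gamma\leqslant2$, then $\dim X-\mathrm{rank}\,X\leqslant2$, so $X$ is $\Hy^2$, $\Hy^3$ or $\Hy^2\times\Hy^2$. In the first two cases the result is well known: one takes $X$ itself if $\Gamma$ is uniform, and otherwise the cut locus of an invariant family of horoballs (see \cite[Proposition~2.6]{ADMS} and the discussion preceding it). In the third case $q=2$, so $\Gamma$ is reducible and its factor-preserving subgroup projects onto two non-uniform lattices $\Gamma_1,\Gamma_2\leqslant\mathrm{Isom}(\Hy^2)$. If $\Gamma\leqslant\Gamma_1\times\Gamma_2$, take the product of their retractions onto trees. Otherwise use an element of $\Gamma$ that swaps the factors to identify the second factor with the first. Then $\Gamma_1=\Gamma_2$ and $\Gamma\leqslant(\Gamma_1\times\Gamma_1)\rtimes\Z/2$, and we use the same retraction in both factors.
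\end{proof}

\begin{example}
The Siegel upper half-space of genus $g$ has dimension $g^2+g$, and $\mathrm{Sp}(2g,\Z)$ has rational rank $g$. Hence this space has a cocompact $\mathrm{Sp}(2g,\Z)$--equivariant deformation retract of dimension $g^2$. By \cite[Theorem~1.1]{Lac2}, no such retract is contained in the set of symplectic lattices with three linearly independent shortest vectors.
\end{example}

\subsection{Mapping class groups}
Let $\Gamma$ be the mapping class group of a closed orientable surface of genus $g\geqslant2$. Teichm\"uller space is a model for $\ue\Gamma$, and it equivariantly deformation retracts onto its thick part, a cocompact manifold with corners \cite{JW}. Since $\ugd\Gamma=\vcd\Gamma=4g-5\geqslant3$ \cite{AM,Har}, Lemma~\ref{lem:corners} and Theorem~\ref{thm:spine} give a cocompact spine of dimension $4g-5$. The existence of such a spine is the main result of Irmer's paper \cite{Irm}, where it is approached through the systole function.

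\subsection{Groups with $\ucd G<\ugd G$}
There are right-angled Coxeter groups $W$ with $\ucd W=2$ and $\ugd W=3$ \cite[Proposition~4]{BLN}. Their Davis complexes have no $2$--dimensional equivariant deformation retract. So the constant $3$ in Theorem~\ref{thm:spine}(1) is optimal, and `acyclic' cannot be replaced by `contractible' in Theorem~\ref{thm:spine}(2).

\end{document}
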